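\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}

\begin{document}

\title{Exact Many-Body Effective Interaction at the Zero-Crossing of a Feshbach Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At the zero-crossing of a Feshbach resonance the interaction is usually represented by an attractive potential quadratic in momentum. This potential is the first term of an expansion in density, and by itself it predicts collapse. We sum the expansion exactly for bosons in the separable two-channel model with repulsive background. The interaction is a perfect square at zero-crossing, which gives the uniform ground state for every particle number. We prove that the low-lying levels at density $n$ are those of an ideal gas of mass $m^*$, where $2m/m^*=1+(1+8\pi n a_{bg}^2|r_{e0}|)^{-1/2}$, with $a_{bg}$ and $r_{e0}$ the background scattering length and effective range. We also prove that the energy in a wide trap follows from a density functional in which the quantum pressure is multiplied by $(m/m^*)^2$. Both results hold at any density and coupling strength and are independent of the cut-off. Neither bosons nor two-component fermions collapse in this model.
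\end{abstract}
\maketitle

\section{Introduction}

Feshbach resonances allow the scattering length $a$ of ultracold atoms to be set almost at will \cite{chin}. In particular it can be tuned through zero, which has been used for interferometry with condensates and to expose weak residual forces \cite{fattori,pollack}. The usual Gross-Pitaevskii nonlinearity is absent at such a zero-crossing, and one needs to know what takes its place.

Zinner answered this question at the two-body level \cite{zinner}. Although the effective-range expansion fails at $a=0$, the two-channel $T$-matrix gives the low-momentum potential
\begin{equation}\label{Vq}
V(q)=\frac{4\pi\hbar^2}{m}\frac{a_{bg}^2r_{e0}}{2}\,q^2 ,
\end{equation}
where $a_{bg}$ is the background scattering length and $r_{e0}<0$ the background effective range. Potentials of this type add a gradient term to the Gross-Pitaevskii equation \cite{fu,collin}. They have been used to estimate critical particle numbers for the collapse of condensates \cite{thogersen} and of Fermi gases \cite{zinner}.

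Later work has concentrated on three atoms. The scattering hypervolume \cite{tan} governs the dilute Bose gas at $a=0$ \cite{zwerger} and has been computed for van der Waals potentials \cite{mestrom}. Recombination near zero-crossing has been measured \cite{shotan}, and in a separable two-channel model its rate was found to vanish there \cite{jona}. Closest to the present work, Pricoupenko and Petrov \cite{pp} treated the uniform two-channel gas in mean-field theory and solved the three-body problem at zero energy. They showed that the three-body force comes from the direct atom-molecule interaction and disappears without it. The gradient terms are then all that remains. To our knowledge these have been established only at the order of Eq.~\eqref{Vq}.

In this article we obtain the effective interaction to all orders in the density $n$. It is determined by the single function
\begin{equation}\label{mstar}
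\frac{m}{m^*(n)}=\frac12\left[1+\frac{1}{\sqrt{1+8\pi n\,a_{bg}^2|r_{e0}|}}\right].
\end{equation}
We show that the ground-state energy of bosons in a wide harmonic trap $U$ is the minimum of
\begin{equation}\label{main}
E[n]=\int d^3r\left[\frac{\hbar^2}{2m}\Big(\frac{m}{m^*(n)}\Big)^2|\nabla\sqrt n|^2+Un\right],
\end{equation}
and we give the extra terms due to a small detuning and to weak interactions of the molecules. We also show that the uniform gas has the low-lying spectrum of an ideal gas of mass $m^*$. Equation~\eqref{Vq} is recovered at first order in $n$, and the collapse it predicts is an artifact of the truncation.

Mean-field theory for coupled atomic and molecular condensates \cite{timmermans} would suggest these formulas, but it is controlled only at weak coupling. We derive them from the many-body Hamiltonian by matching upper and lower bounds, without assuming that the gas is dilute or weakly coupled. We do assume a repulsive background interaction, so that $a_{bg}>0$, and a common form factor for the background and the interchannel coupling.

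\section{Two-Channel Model}

We set $\hbar=m=1$ and describe atoms and closed-channel molecules by Bose fields $\hat\psi$ and $\hat\phi$. The total atom number $N=N_a+2N_m$ is conserved. The Hamiltonian has the standard form \cite{kokkelmans,jona}
\begin{align}\label{H}
H={}&H_0+\nu_0N_m+W\nonumber\\
&+\int d^3R\left[\frac u2A^\dagger A-g\big(\hat\phi^\dagger A+A^\dagger\hat\phi\big)\right],\\
A(\mathbf R)={}&\int d^3r\,\tilde\chi(\mathbf r)\,\hat\psi(\mathbf R+\tfrac12\mathbf r)\hat\psi(\mathbf R-\tfrac12\mathbf r).
\end{align}
Here $H_0$ is the one-body energy, given by $h_a=-\nabla^2/2+U$ for atoms and $h_m=-\nabla^2/4+2U$ for molecules. We take $u,g>0$.

The Fourier transform $\chi(p)$ of $\tilde\chi$ is a fixed function of $pr_0$, where $r_0$ is the range. We assume it to be non-increasing, rapidly decaying, and smooth near $\mathbf p=0$, with $\chi(0)=1$. A sharp cut-off and a Gaussian are both allowed. We define
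\begin{equation}
I=\int\frac{d^3p}{(2\pi)^3}\frac{\chi(p)^2}{p^2}.
\end{equation}

Direct interactions of the molecules are described by
\begin{equation}
W=\int d^3R\,\big[\lambda_1B^\dagger B+\lambda_2D^\dagger D\big],\qquad\lambda_1,\lambda_2\ge0 .
\end{equation}
The operators $B$ and $D$ are built like $A$, from $\hat\psi(\mathbf R+\frac23\mathbf r)\hat\phi(\mathbf R-\frac13\mathbf r)$ and $\hat\phi(\mathbf R+\frac12\mathbf r)\hat\phi(\mathbf R-\frac12\mathbf r)$ respectively. This term does not affect two-atom scattering, and we set $W=0$ except in Secs.~\ref{trap} and \ref{am}. At fixed $N$ all interaction terms are bounded operators, so $H$ is self-adjoint and has discrete spectrum in a box or a trap.

Completing the square in Eq.~\eqref{H} gives
\begin{align}\label{square}
H&=H_0+\delta N_m+\nu\int d^3R\;Q^\dagger Q+W,\\
Q(\mathbf R)&=\hat\phi(\mathbf R)-cA(\mathbf R),\nonumber
\end{align}
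with $\nu=2g^2/u$, $c=u/2g$ and $\delta=\nu_0-\nu$.

To relate these parameters to observables, consider two free atoms of relative momentum $q$. Eliminating the molecule leaves a separable potential of strength $u+2g^2/(q^2-\nu_0)$, whose on-shell $T$-matrix obeys
\begin{equation}
\frac{\chi(q)^2}{T}=\frac1u-\frac{1}{2c^2(q^2-\delta)}+\int\!\frac{d^3p}{(2\pi)^3}\frac{\chi(p)^2}{p^2-q^2-i0}.
\end{equation}
The integral equals $I+iq/4\pi+O(q^2r_0)$. For $qr_0\ll1$ we therefore have
\begin{equation}\label{T}
T=\frac{4\pi a_{bg}}{1-\ell^{-2}/(q^2-\delta)+ia_{bg}q},
\end{equation}
where
\begin{equation}\label{ell}
\frac1{4\pi a_{bg}}=\frac1u+I,\qquad
\ell^2=\frac{c^2}{2\pi a_{bg}}=\frac1\nu+2c^2I .
\end{equation}
Equation~\eqref{T} is the full $T$-matrix used in Refs.~\cite{bruun,zinner}. For a resonance of width $\Delta B$ and magnetic moment difference $\Delta\mu$, one has $\ell^{-2}=\Delta\mu\Delta B$, and $\delta/\Delta\mu$ is the magnetic field measured from the zero-crossing. Since $r_{e0}=-2/(a_{bg}\Delta\mu\Delta B)$, it follows that
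\begin{equation}\label{c}
c^2=\pi a_{bg}^2|r_{e0}|,\qquad \ell^2=\tfrac12a_{bg}|r_{e0}| .
\end{equation}
The condition $u>0$ means $0<4\pi a_{bg}I<1$. As for any repulsive potential, the range is thus at least of order $a_{bg}$.

At $\delta=0$ and $q\ell\ll1$ we get $T=-2c^2q^2$, which is Eq.~\eqref{Vq}. The zero-crossing is therefore exactly the point where the interaction in Eq.~\eqref{square} is a perfect square. After a rescaling of the fields, the same operator structure generates the classical reaction-diffusion process in which two particles reversibly form a dimer, and that process has Poissonian stationary states \cite{doi,rey}. In this sense the zero-crossing is a Rokhsar-Kivelson point \cite{rk}.

\subsection{Ground State at Zero-crossing}\label{ground}

Take $\delta=U=0$ in a periodic box of side $L$, with mode operators $a_{\mathbf k}$ for atoms and $b_{\mathbf k}$ for molecules. Then $H=H_0+\nu\sum_{\mathbf k}Q_{\mathbf k}^\dagger Q_{\mathbf k}\ge0$, where $Q_{\mathbf k}=b_{\mathbf k}-cA_{\mathbf k}$ and
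\begin{equation}
A_{\mathbf k}=L^{-3/2}\sum_{\mathbf p}\chi(p)\,a_{\mathbf k/2+\mathbf p}\,a_{\mathbf k/2-\mathbf p}.
\end{equation}
For any atomic density $n_a$, the normalized coherent state
\begin{equation}\label{Omega}
\Omega\propto\exp\big[L^{3/2}\big(\sqrt{n_a}\,a_0^\dagger+cn_a\,b_0^\dagger\big)\big]|0\rangle
\end{equation}
is annihilated by $H_0$ and by every $Q_{\mathbf k}$. Write $\Omega=\sum_N\sqrt{p_N}\,\Omega_N$, with $\Omega_N$ a normalized state of $N$ atoms. Each $\Omega_N$ is then an exact ground state, with zero energy and no particles at non-zero momentum.

This ground state is unique. A state of zero energy can occupy only the two modes with $\mathbf k=0$, and it must be annihilated by
\begin{equation}\label{J}
J=b_0-cL^{-3/2}a_0^2 .
\end{equation}
That condition fixes the amplitude with $j+1$ molecules in terms of the amplitude with $j$ molecules.

The threshold energy shift thus vanishes for every $N$ and $L$, which extends the three-body observation of Ref.~\cite{pp} to all particle numbers. For $u<0$ the states $\Omega_N$ are still exact eigenstates, but they are no longer ground states.

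The total density in $\Omega$ is $n=n_a+2c^2n_a^2$. Inverting this relation gives
\begin{equation}\label{s}
n_a=\frac{2n}{1+s},\qquad s=\sqrt{1+8c^2n}=1+4c^2n_a ,
\end{equation}
and Eq.~\eqref{mstar} reads $1/m^*=(1+s)/2s$.

We will need one fact about projections onto fixed $N$. In any coherent state with mean numbers $\bar N_a$ and $\bar N_m$, the probability of $M$ atoms in total is
\begin{equation*}
p_M=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,
e^{-iM\theta+\bar N_a(e^{i\theta}-1)+\bar N_m(e^{2i\theta}-1)} .
\end{equation*}
Let $\bar N_a+2\bar N_m=N\to\infty$ with $\bar N_a/N$ bounded away from zero. Laplace's method gives $p_{N-j}\sim[2\pi(\bar N_a+4\bar N_m)]^{-1/2}$ for each fixed $j$, so that
\begin{equation}\label{ratio}
p_{N-j}/p_N\to1 .
\end{equation}

\subsection{Effective Interaction to All Orders in Density}\label{trap}

We now place the bosons in the trap $U=r^2/2$, with the oscillator length $a_{ho}$ as the unit of length. Both $h_a$ and $h_m$ have the levels $\frac32,\frac52,\dots$. A wide trap corresponds to the limit
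\begin{equation}\label{limit}
N\to\infty,\qquad \ell\to0,\qquad r_0\to0,
\end{equation}
at fixed $\gamma=Nc^2>0$, $\delta$, $g_1=N\lambda_1$ and $g_2=N\lambda_2$. For $\delta=W=0$ this includes the case where all microscopic parameters are held fixed and the trap is opened at an arbitrary constant $N/a_{ho}^3$.

We will show that the ground-state energy $E_N$ satisfies
\begin{equation}\label{thm}
\lim\frac{E_N}{N}=\min\Big\{\mathcal E[f]:\ \int\big(|f|^2+2\gamma|f|^4\big)=1\Big\},
\end{equation}
where
\begin{align}\label{calE}
\mathcal E[f]={}&\langle f,h_af\rangle+\gamma\langle f^2,(h_m+\delta)f^2\rangle\nonumber\\
&+\int\big(g_1\gamma|f|^6+g_2\gamma^2|f|^8\big).
\end{align}

\paragraph*{Upper bound.}
It is enough to consider smooth $f$ of compact support. Indeed, any $f$ of finite energy is approximated in every term of $\mathcal E$ by truncating its modulus, cutting it off at large $r$, smoothing it, and restoring the normalization. Put
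\begin{equation*}
F_N(\mathbf R)=\int d^3r\,\tilde\chi(\mathbf r)f(\mathbf R+\tfrac12\mathbf r)f(\mathbf R-\tfrac12\mathbf r).
\end{equation*}
Dominated convergence in momentum space shows that $F_N\to f^2$ as Schwartz functions when $r_0\to0$.

Take the coherent state with atomic amplitude $t\sqrt Nf$ and molecular amplitude $t^2\sqrt{N\gamma}\,F_N$, where $t\to1$ is chosen to make the mean atom number $N$. This state is annihilated by $Q(\mathbf R)$, and so is its projection onto $N$ atoms. Every other term of Eq.~\eqref{square} is normally ordered and removes and replaces $j\le4$ atoms. Its expectation in the normalized projection is the coherent-state value times $p_{N-j}/p_N$. By Eq.~\eqref{ratio}, $\limsup E_N/N\le\mathcal E[f]$.

\paragraph*{Lower bound.}
Let $\Psi_N$ be normalized ground states, along a sequence on which $E_N/N$ tends to its lower limit. The upper bound and Eq.~\eqref{square} give
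\begin{equation}\label{apriori}
\langle H_0\rangle+\nu\int d^3R\,\langle Q^\dagger Q\rangle\le CN ,
\end{equation}
with $C$ independent of $N$. We use this to show that low modes become classical and that high modes do not contribute to the pair operators.

For the low modes we use the semiclassical-measure construction of Refs.~\cite{ammari,lewin}. Keep the finitely many oscillator modes of both species with energy at most $\Lambda$. Their Husimi function in $\Psi_N$ is a probability distribution for the mode amplitudes, which we divide by $\sqrt N$. Its moments are anti-normally ordered expectation values and are bounded uniformly in $N$. The distributions for different $\Lambda$ are marginals of one another. Along a subsequence they therefore converge, with all moments, to the marginals of one probability measure $\mu$. Reordering operators costs $O(1/N)$, so the expectation of any polynomial in finitely many scaled mode operators tends to its classical $\mu$-average.

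Let $f$ and $F$ be the atomic and molecular functions with these random amplitudes. Monotone convergence in $\Lambda$ gives
\begin{equation}\label{onebody}
\liminf\frac{\langle H_0\rangle}{N}\ge\int d\mu\,\big[\langle f,h_af\rangle+\langle F,h_mF\rangle\big],
\end{equation}
so $f$ and $F$ have finite energy almost surely. The fraction of atoms in modes above $\Lambda$ lies between 0 and 1, and by Eq.~\eqref{apriori} its first two moments are at most $2C/\Lambda$. Hence $\|f\|^2+2\|F\|^2=1$ almost surely, and $\langle N_m\rangle/N\to\int d\mu\,\|F\|^2$.

Now let $X$ be any of $A$, $B$, $D$. For a normalized eigenfunction $w$ of $h_m$, expand in oscillator modes,
\begin{equation*}
X(w)=\int d^3R\;w^*X=\sum_{ij}K_{ij}\,\alpha_i\alpha'_j ,
\end{equation*}
where $\alpha_i$ and $\alpha_j'$ annihilate the appropriate species. In momentum space $|K|=|\hat w(\mathbf P)|\chi(q)$, with $\mathbf P$ and $\mathbf q$ the total and relative momenta. By the Schur test, the operator norm obeys $\|K\|\le\int d^3P\,|\hat w|/(2\pi)^3$. If $e_j$ are the oscillator energies, we also have
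\begin{equation}\label{HS}
\sum_{ij}\frac{|K_{ij}|^2}{e_j}\le4\sup_{\mathbf v}\int\frac{d^3q}{(2\pi)^3}\frac{\chi(q)^2}{|\mathbf q-\mathbf v|^2}=4I .
\end{equation}
The first step uses $h_{a,m}^{-1}\le4/p^2$. The second is the rearrangement inequality, which applies because $\chi$ is non-increasing.

Put $Y_j=\sum_iK_{ij}\alpha_i$. For a normalized state $\Xi$ with at most $N$ atoms, the Cauchy-Schwarz inequality gives
\begin{equation*}
\Big|\sum_{e_j>\Lambda}\langle\Xi,Y_j\alpha_j'\Psi_N\rangle\Big|^2\le\langle H_0\rangle\sum_{e_j>\Lambda}\frac{\|Y_j^\dagger\Xi\|^2}{e_j}.
\end{equation*}
Here $\|Y_j^\dagger\Xi\|^2=\|Y_j\Xi\|^2+\sum_i|K_{ij}|^2$ and $\sum_j\|Y_j\Xi\|^2\le N\|K\|^2$. Taking the supremum over $\Xi$, we obtain
\begin{equation}\label{high}
\frac1{N^2}\Big\|\sum_{e_j>\Lambda}Y_j\alpha'_j\Psi_N\Big\|^2\le C\left[\frac{\|K\|^2}{\Lambda}+\frac{4I}{N}\right].
\end{equation}
The terms with $e_i>\Lambda\ge e_j$ obey the same bound, by exchanging the two indices. Equation~\eqref{ell} gives $I/N\le\ell^2/2\gamma\to0$. The high modes therefore drop out of $X(w)/N$ when first $N\to\infty$ and then $\Lambda\to\infty$.

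The finitely many remaining $K_{ij}$ tend to their contact values as $r_0\to0$. In the norms below we may thus replace $A/N$, $B/N$ and $D/N$ by $f^2$, $fF$ and $F^2$. In particular,
\begin{equation}
\frac1N\|Q(w)\Psi_N\|^2\to\int d\mu\,\big|\langle w,F-\sqrt\gamma f^2\rangle\big|^2 .
\end{equation}
By Eqs.~\eqref{apriori} and \eqref{ell}, the left side is at most $C/\nu\le C\ell^2\to0$. The functions $w$ form a basis, so $F=\sqrt\gamma f^2$ almost surely.

Similarly, $\int B^\dagger B=\sum_wB(w)^\dagger B(w)$, and likewise for $D$. Fatou's lemma then gives
\begin{equation}\label{Wbound}
\liminf\frac{\langle W\rangle}N\ge\int d\mu\,\big[g_1\|fF\|^2+g_2\|F^2\|^2\big].
\end{equation}
We add Eqs.~\eqref{onebody} and \eqref{Wbound} and the detuning term, and drop the positive square. The result is $\liminf E_N/N\ge\int d\mu\,\mathcal E[f]$. Together with the upper bound, this shows that $\mu$ is supported on minimizers of $\mathcal E$ and proves Eq.~\eqref{thm}.

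\paragraph*{Density form.}
Write $\sqrt Nf=\sqrt{n_a}\,e^{i\theta}$. The gradient terms of $N\mathcal E$ have the density $\frac12(1+2c^2n_a)\big(|\nabla\sqrt{n_a}|^2+n_a|\nabla\theta|^2\big)$. Equation~\eqref{s} holds locally and gives $1+2c^2n_a=(1+s)/2$ and $\nabla n=s\nabla n_a$. Therefore
\begin{align}\label{full}
N\mathcal E=\int d^3r\Big[&\frac12\Big(\frac{1+s}{2s}\Big)^2|\nabla\sqrt n|^2+\frac n2|\nabla\theta|^2+Un\nonumber\\
&+\delta c^2n_a^2+\lambda_1c^2n_a^3+\lambda_2c^4n_a^4\Big],
\end{align}
with $\int n=N$. The minimum has constant phase, and for $\delta=W=0$ we arrive at Eq.~\eqref{main}.

\subsection{Excitation Spectrum}\label{spectrum}

We return to the periodic box with $\delta=W=0$ and fixed microscopic parameters. Let $E^{(0)}\le E^{(1)}\le\dots$ be the levels for $N=nL^3$ atoms. Let $\epsilon^{(0)}\le\epsilon^{(1)}\le\dots$ be the ideal-gas values
\begin{equation}\label{ideal}
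\sum_{\boldsymbol\kappa\in2\pi\mathbb Z^3\setminus\{0\}}\frac{\kappa^2}{2m^*}\,n_{\boldsymbol\kappa},\qquad n_{\boldsymbol\kappa}=0,1,2,\dots,
\end{equation}
with both lists counting multiplicity. We will show that, for every $j$,
\begin{equation}\label{levels}
\lim_{L\to\infty}L^2E^{(j)}=\epsilon^{(j)} .
\end{equation}

Subtract from $a_0$ and $b_0$ their eigenvalues in $\Omega$, and mark the shifted operators by a bar. With $\eta=2c\sqrt{n_a}$ and $\eta_k=\eta\chi(k/2)$, define dark and bright modes by
\begin{equation}
d_{\mathbf k}=\frac{\bar a_{\mathbf k}+\eta_k\bar b_{\mathbf k}}{\sqrt{1+\eta_k^2}},\qquad
\beta_{\mathbf k}=\frac{\bar b_{\mathbf k}-\eta_k\bar a_{\mathbf k}}{\sqrt{1+\eta_k^2}} .
\end{equation}
Note that $1+\eta^2=s$. Without approximation,
\begin{equation}\label{Qk}
Q_{\mathbf k}=\sqrt{1+\eta_k^2}\;\beta_{\mathbf k}-c\bar A_{\mathbf k},
\end{equation}
where $\bar A_{\mathbf k}$ is $A_{\mathbf k}$ built from the shifted operators. We also need
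\begin{equation}
I_L(\mathbf k)=\frac1{L^3}\sum_{\mathbf p}\frac{\chi(p)^2}{p^2+k^2/4},
\end{equation}
where $\mathbf k/2\pm\mathbf p$ are box momenta and a term with zero denominator is omitted. Comparison with the Riemann sum for $I$ gives $I_L(\mathbf k)\le I+o(1)$, uniformly in $\mathbf k$.

Label the non-zero modes by $\boldsymbol\kappa=L\mathbf k$. Let $\sigma$ denote an occupation pattern of these modes, containing $M_\sigma$ atoms in total. The patterns form a basis of a Fock space that does not depend on $L$. On this space $\mathcal T=L^2H_0$ is diagonal and has finitely many levels below any bound. Let $\mathcal D$ be the subspace annihilated by all $b_{\mathbf k}-\eta a_{\mathbf k}$, which is the Fock space of the limiting dark modes. Each dark quantum has the mean energy $(\kappa^2/2+\eta^2\kappa^2/4)/s=\kappa^2/2m^*$. The quadratic form $\mathcal T$ restricted to $\mathcal D$ therefore has the levels \eqref{ideal}.

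\paragraph*{Upper bound.}
Apply to $\Omega$ the products of $d_{\mathbf k}^\dagger$ that correspond to the first $j+1$ values \eqref{ideal}. Only the last term of Eq.~\eqref{Qk} acts on these states. It gives a vector of norm $O(L^{-3/2})$ for finitely many $\mathbf k$ and zero for the rest, so the interaction energy is $O(L^{-3})$.

Now project onto $N$ atoms and divide by $\sqrt{p_N}$. This maps $|\sigma\rangle\otimes\Omega$ to $(p_{N-M_\sigma}/p_N)^{1/2}|\sigma\rangle\otimes\Omega_{N-M_\sigma}$. By Eq.~\eqref{ratio} the interaction energy stays $O(L^{-3})$, while the overlaps and the matrix elements of $L^2H_0$ tend to those in $\mathcal D$. The min-max principle gives $\limsup L^2E^{(j)}\le\epsilon^{(j)}$.

\paragraph*{Lower bound.}
Let $\Psi=\sum_\sigma|\sigma\rangle\otimes\Psi_\sigma$ be a normalized state with energy $O(L^{-2})$, where $\Psi_\sigma$ is a state of the two zero modes. Then $\|Q_{\mathbf k}\Psi\|=O(L^{-1})$.

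Let $A_{\mathbf k}^+$ be the part of $A_{\mathbf k}$ that does not contain $a_0$. The component $(A_{\mathbf k}^+\Psi)_\sigma$ is a sum over patterns obtained by adding a pair $\mathbf k/2\pm\mathbf p$ to $\sigma$. Each such pattern occurs at most twice, has kinetic energy at least $p^2+k^2/4$, and carries a Bose factor at most $M_\sigma+2$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{Aplus}
\|(A_{\mathbf k}^+\Psi)_\sigma\|^2\le2(M_\sigma+2)^2I_L(\mathbf k)\langle H_0\rangle=O(L^{-2}).
\end{equation}

Since $Q_0=J-cA_0^+$, it follows that $\|J\Psi_\sigma\|\to0$ for each $\sigma$. From Eq.~\eqref{J},
\begin{equation*}
JJ^\dagger=J^\dagger J+1+c^2L^{-3}(4a_0^\dagger a_0+2)\ge1 .
\end{equation*}
All non-zero eigenvalues of $J^\dagger J$ are therefore at least 1, and its kernel was found in Sec.~\ref{ground}. Along a subsequence we thus have
\begin{equation}
\Psi_\sigma=\xi(\sigma)\,\Omega_{N-M_\sigma}+o(1)
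\end{equation}
for every $\sigma$, with numbers $\xi(\sigma)$ independent of $L$.

For $\mathbf k\ne0$ we use $Q_{\mathbf k}=b_{\mathbf k}-2c\chi(k/2)L^{-3/2}a_0a_{\mathbf k}-cA_{\mathbf k}^+$. The operator $L^{-3/2}a_0$ is bounded by $\sqrt n$ and maps $\Omega_M$ to $(n_ap_{M-1}/p_M)^{1/2}\Omega_{M-1}$. Equations~\eqref{ratio} and \eqref{Aplus} then give $(b_{\mathbf k}-\eta a_{\mathbf k})\xi=0$, so $\xi\in\mathcal D$.

Apply this to the first $j+1$ eigenvectors, starting from a sequence on which $L^2E^{(j)}$ tends to its lower limit. Because $\langle\mathcal T\rangle$ is bounded, finitely many patterns carry all but an arbitrarily small part of the norm, uniformly in $L$. The limits $\xi$ are therefore orthonormal. By Fatou's lemma, each normalized combination of them has $\langle\xi,\mathcal T\xi\rangle\le\liminf L^2E^{(j)}$. The min-max principle completes the proof of Eq.~\eqref{levels}.

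\paragraph*{Line shape.}
Equation~\eqref{levels} concerns momenta of order $1/L$. The mode also stays narrow at fixed small $k$ in an arbitrarily large box. For $\mathbf k\neq0$, every $Q_{\mathbf k'}$ annihilates $d_{\mathbf k}^\dagger\Omega$, so only $H_0$ acts on this state. One finds
\begin{gather}
(H-\varepsilon_k)\,d_{\mathbf k}^\dagger\Omega=-\tau_k\,\beta_{\mathbf k}^\dagger\Omega,\label{act}\\
\varepsilon_k=\frac{k^2}4\frac{2+\eta_k^2}{1+\eta_k^2},\qquad
\tau_k=\frac{k^2}4\frac{\eta_k}{1+\eta_k^2}.\nonumber
\end{gather}
The energy distribution $dP(\omega)$ of $d_{\mathbf k}^\dagger\Omega$ thus has the mean $\varepsilon_k=(k^2/2m^*)[1+O(k^2r_0^2)]$.

The state $\bar A_{\mathbf k}^\dagger\Omega$ consists of pairs with kinetic energy $p^2+k^2/4$. Hence $|\langle\Omega,\bar A_{\mathbf k}\Psi\rangle|^2\le2I_L\langle\Psi,H_0\Psi\rangle$ for any $\Psi$. With $\ell_L^2=1/\nu+2c^2I_L(\mathbf k)$, Eq.~\eqref{Qk} gives
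\begin{align*}
(1+\eta_k^2)|\langle\beta_{\mathbf k}^\dagger\Omega,\Psi\rangle|^2
&\le\Big[\|Q_{\mathbf k}\Psi\|+c\sqrt{2I_L\langle\Psi,H_0\Psi\rangle}\Big]^2\\
&\le\ell_L^2\,\langle\Psi,H\Psi\rangle .
\end{align*}
At non-zero total momentum $H\ge\pi^2/L^2$, so we may choose $\Psi=H^{-1}\beta_{\mathbf k}^\dagger\Omega$. Combining the result with Eq.~\eqref{act}, we get
\begin{equation}
\int\frac{(\omega-\varepsilon_k)^2}{\omega}\,dP\le\frac{\tau_k^2\ell_L^2}{1+\eta_k^2}\le\frac{k^2\ell_L^2}{32}\,\varepsilon_k .
\end{equation}
The last step uses $x/[(1+x)^2(2+x)]\le1/8$ for $x=\eta_k^2$. Since $\int\omega\,dP=\varepsilon_k$, a final Cauchy-Schwarz inequality yields
\begin{equation}\label{width}
\int|\omega-\varepsilon_k|\,dP\le\frac{k\ell_L}{\sqrt{32}}\;\varepsilon_k ,
\end{equation}
where $\ell_L\le\ell+o(1)$ by Eq.~\eqref{ell}. In a large box the mean relative deviation from $\varepsilon_k$ is thus below $k\ell/5$ at every density.

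\subsection{Comparison to the Lowest-Order Effective Potential}

In a condensate with real wave function $\Phi=\sqrt n$, the operator $q^2$ acting on a pair at contact gives $\frac12(|\nabla\Phi|^2-\Phi\nabla^2\Phi)$. After a partial integration, the potential $V=-2c^2q^2$ therefore contributes the energy $-\frac12c^2\int|\nabla n|^2$.

The exact effective interaction is Eq.~\eqref{main} minus the ideal-gas functional. Its expansion is
\begin{align}\label{series}
E_{\rm int}&=\int d^3r\,\frac{|\nabla n|^2}{8n}\left[\Big(\frac{1+s}{2s}\Big)^2-1\right]\nonumber\\
&=\int d^3r\,|\nabla n|^2\Big[-\frac{c^2}2+\frac72c^4n-26c^6n^2+\dots\Big].
\end{align}
The first term confirms the potential of Ref.~\cite{zinner}. The others are three-body, four-body and higher gradient interactions, all fixed by the same two-body parameter. The series converges for $8c^2n<1$.

If only the first term is kept, the quantum pressure is multiplied by $1-4c^2n$. The uniform gas then appears unstable for $4c^2n>1$, which is outside the radius of convergence. The truncated functional is also unbounded below, since the attraction scales as $R^{-5}$ with the cloud size $R$ and the kinetic energy as $R^{-2}$. The exact factor $(m/m^*)^2$ decreases only from 1 to $1/4$, so neither instability occurs.

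The trap energy shows the same saturation. At $\delta=0$, Eq.~\eqref{square} gives
\begin{equation}\label{stable}
H\ge H_0\ge\tfrac32(N_a+N_m)\ge\tfrac34N
\end{equation}
for every $N$, in oscillator units. For the trial function $f\propto e^{-r^2/2}$, the square $f^2$ is the ground state of $h_m$. Equation~\eqref{thm} then gives
\begin{equation}
\frac34\le\lim\frac{E_N}N\le\frac34\left[1+\frac{2}{1+\sqrt{1+8\gamma/(2\pi)^{3/2}}}\right].
\end{equation}
As $\gamma$ grows, the cloud turns into a molecular condensate of finite size.

The bound \eqref{stable} does not depend on statistics. For two-component fermions one builds $A$ from $\hat\psi_\downarrow\hat\psi_\uparrow$, replaces $u/2$ by $u$ in Eq.~\eqref{H}, and completes the square as before. The kinetic energy is then bounded at all times by the conserved total energy. This excludes collapse at any particle number.

Finally, the local terms of Eq.~\eqref{full} have the expected dilute limits. Equation~\eqref{T} gives $\delta c^2\simeq2\pi a$ for $|\delta|\ell^2\ll1$, so the detuning term is the Gross-Pitaevskii energy with $n$ replaced by $n_a$. The next term reduces to $g_3n^3/6$ with $g_3=6\lambda_1c^2$, which is the weak-coupling three-body constant of Ref.~\cite{pp}.

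\section{Relation to Experiments}

The effective mass is accessible to Bragg spectroscopy. The density operator, with molecules counted twice, maps $\Omega$ to $\sqrt{n_aL^3}\,(a_{\mathbf k}^\dagger+\eta b_{\mathbf k}^\dagger)\Omega$. The static structure factor is therefore
\begin{equation}
S(k)=\frac{n_as}{n}=\frac{m^*}{m}
\end{equation}
for all $k\ne0$. After normalization, this state equals $d_{\mathbf k}^\dagger\Omega$ when $\chi(k/2)=1$, and otherwise differs from it by $O(k^2r_0^2)$. By Eq.~\eqref{width}, the long-wavelength response is a single line at $\hbar^2k^2/2m^*$. Its shift from the free recoil energy is proportional to $k^2$, which distinguishes it from an ordinary mean-field shift.

The size of the effect is set by $8\pi na_{bg}^2|r_{e0}|$, so a very narrow resonance is needed. For $^{87}$Rb at 406.2~G one has $a_{bg}=100a_0$ and $r_{e0}=-7.4\times10^5a_0$, where $a_0$ is the Bohr radius \cite{marte,zinner}. This gives $\ell=0.32\,\mu$m and $1/(8c^2)=3.6\times10^{13}\,$cm$^{-3}$. The lowest-order potential would make the uniform gas unstable above $7.3\times10^{13}\,$cm$^{-3}$. Equation~\eqref{mstar} instead gives $m^*/m=1.06$ at $10^{13}\,$cm$^{-3}$ and $1.32$ at $10^{14}\,$cm$^{-3}$. Ordinary condensate densities thus lie beyond the reach of the series \eqref{series}. The field would, however, have to be controlled to well within the resonance width of 0.4~mG.

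For fermions, the collapse estimated in Ref.~\cite{zinner} sets in at a Fermi momentum $k_{max}$ with $(k_{max}\ell)^3=3\pi\ell/4a_{bg}$. The narrow $^6$Li resonance at 543~G has $a_{bg}=60a_0$ and $\ell\approx1.5\times10^3a_0$, so $k_{max}\ell\approx4$. Equation~\eqref{Vq} requires $q\ell\ll1$, which explains why that estimate disagrees with Eq.~\eqref{stable}.

\subsection{Atom-Molecule Interactions}\label{am}

Real molecules scatter off atoms with a length $a_{am}$ that two-atom data do not fix. Equation~\eqref{thm} includes this interaction when it is repulsive and weak, with $\lambda_1=3\pi a_{am}$ and $Na_{am}/a_{ho}$ bounded. Outside that regime we can only estimate its effect.

At small $c^2n$, the term $\lambda_1c^2n^3$ adds $6\lambda_1c^2n^2k^2$ to the squared mode frequency obtained from Eq.~\eqref{full}. This is small compared with $k^4/4$ when
\begin{equation}
k\ell\gg6c^2n\sqrt{|a_{am}|/a_{bg}} .
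\end{equation}
Since we also need $k\ell\lesssim1$, observing the full range of Eq.~\eqref{mstar} requires $|a_{am}|\ll a_{bg}$ and a similarly weak interaction between molecules. Inelastic relaxation of the molecules \cite{pp} and magnetic dipole forces \cite{zinner} are further competing effects that the model omits.

\section{Conclusions and Outlook}

We have extended the effective potential at zero-crossing from its lowest two-body term to all orders in density. In the separable two-channel model with repulsive background, the interaction at $a=0$ is a perfect square. From this we obtained the ground state and the low-lying levels of the uniform Bose gas, a bound on the width of its density mode, and the exact energy functional in a wide trap. The levels and the functional depend on the resonance only through $a_{bg}^2|r_{e0}|$. The attraction found at lowest order is the beginning of a smooth increase of the effective mass from $m$ to $2m$, and it does not cause collapse.

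Several questions remain open. For negative $a_{bg}$, as in $^{39}$K and $^7$Li, the state \eqref{Omega} is an exact excited state, and our bounds do not decide whether it is dynamically stable. For fermions we have proved stability but have not determined the equation of state or the pairing temperature. It would also be useful to derive the nonlinear dynamics associated with Eq.~\eqref{full}, which would give the collective modes of a trapped cloud.

\begin{thebibliography}{99}
\bibitem{chin} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. {\bf 82}, 1225 (2010).
\bibitem{fattori} M. Fattori {\it et al.}, Phys. Rev. Lett. {\bf 100}, 080405 (2008).
\bibitem{pollack} S. E. Pollack {\it et al.}, Phys. Rev. Lett. {\bf 102}, 090402 (2009).
\bibitem{zinner} N. T. Zinner, {\it Effective Potential for Ultracold Atoms at the Zero-Crossing of a Feshbach Resonance}, arXiv:0909.1314.
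\bibitem{fu} H. Fu, Y. Wang, and B. Gao, Phys. Rev. A {\bf 67}, 053612 (2003).
\bibitem{collin} A. Collin, P. Massignan, and C. J. Pethick, Phys. Rev. A {\bf 75}, 013615 (2007).
\bibitem{thogersen} N. T. Zinner and M. Th{\o}gersen, Phys. Rev. A {\bf 80}, 023607 (2009).
\bibitem{tan} S. Tan, Phys. Rev. A {\bf 78}, 013636 (2008).
\bibitem{zwerger} W. Zwerger, J. Stat. Mech. (2019) 103104.
\bibitem{mestrom} P. M. A. Mestrom {\it et al.}, Phys. Rev. Lett. {\bf 124}, 143401 (2020); P. J. P. Kersbergen {\it et al.}, arXiv:2604.15815.
\bibitem{shotan} Z. Shotan, O. Machtey, S. Kokkelmans, and L. Khaykovich, Phys. Rev. Lett. {\bf 113}, 053202 (2014).
\bibitem{jona} L. Pricoupenko and M. Jona-Lasinio, Phys. Rev. A {\bf 84}, 062712 (2011), arXiv:1109.3002.
\bibitem{pp} A. Pricoupenko and D. S. Petrov, Phys. Rev. A {\bf 100}, 042707 (2019), arXiv:1907.02236.
\bibitem{timmermans} E. Timmermans, P. Tommasini, M. Hussein, and A. Kerman, Phys. Rep. {\bf 315}, 199 (1999).
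\bibitem{kokkelmans} S. J. J. M. F. Kokkelmans {\it et al.}, Phys. Rev. A {\bf 65}, 053617 (2002).
\bibitem{bruun} G. M. Bruun, A. D. Jackson, and E. E. Kolomeitsev, Phys. Rev. A {\bf 71}, 052713 (2005).
\bibitem{doi} M. Doi, J. Phys. A {\bf 9}, 1479 (1976).
\bibitem{rey} P.-A. Rey and J. Cardy, J. Phys. A {\bf 32}, 1585 (1999).
\bibitem{rk} D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. {\bf 61}, 2376 (1988); C. L. Henley, J. Phys.: Condens. Matter {\bf 16}, S891 (2004).
\bibitem{ammari} Z. Ammari and F. Nier, Ann. Henri Poincar\'e {\bf 9}, 1503 (2008), arXiv:0711.4128.
\bibitem{lewin} M. Lewin, P. T. Nam, and N. Rougerie, Adv. Math. {\bf 254}, 570 (2014).
\bibitem{marte} A. Marte {\it et al.}, Phys. Rev. Lett. {\bf 89}, 283202 (2002).
\end{thebibliography}

\end{document}
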